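\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\theoremstyle{definition}
\newtheorem*{mainthm}{Theorem}
\newtheorem*{maincor}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Mp}{\widetilde{Sp}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\tp}{{}^t\!}
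\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Cohen Eisenstein Series of Arbitrary Degree]{Cohen Eisenstein Series of Arbitrary Degree, Weight and Level over Totally Real Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cohen's Eisenstein series of weight $\kappa+1/2$ has values of quadratic $L$-functions as its Fourier coefficients. Su extended it to the Kohnen plus space of Hilbert modular forms of level $4$. We attach a Fourier series of this kind to every totally real field, every Siegel degree $m$, every $\kappa\geq0$ and every ray class character of the right sign. All of its coefficients are explicit. We determine exactly when it is a Hilbert--Siegel modular form in the plus space. In that case it is a Hecke eigenform at all primes not dividing the modulus, including the even ones. In all other cases, no form of degree $m$ in the plus space lifts the series of degree one. For level $4$ we obtain, in every degree and weight, an explicit basis of the plus space modulo the forms whose constant terms vanish.
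\end{abstract}
\maketitle

\section*{Introduction}
We start with the spaces in which our series live. Let $F$ be a totally real field of degree $n$, with ring of integers $\oo$, different $\dd$ and discriminant $D$. Fix an integer $\kappa\geq0$, a unit $\eta\in\oo^\times$ and a nonzero ideal $\nn\subset\oo$, and put $k=\kappa+1/2$. For a real place $v$, let $l_v=\kappa$ if $\eta_v>0$ and $l_v=\kappa+1$ if $\eta_v<0$. A \emph{character of sign $l$} is a Hecke character $\chi$ of finite order with $\chi_v(-1)=(-1)^{l_v}$ at all real places. Let $\chi$ be such a character, of conductor dividing $\nn$. The usual choice is $\eta=(-1)^\kappa$, and then $\chi$ is any totally even ray class character modulo $\nn$.

Let $\mathfrak{h}_m$ be the Siegel upper half space of degree $m\geq1$. We write $B[x]=\tp xBx$ and
\[
\Gamma[\mathfrak b,\mathfrak c]=\left\{\begin{pmatrix}a&b\\c&d\end{pmatrix}\in Sp_m(F)\,\bigg|\,a,d\in M_m(\oo),\ b\in M_m(\mathfrak b),\ c\in M_m(\mathfrak c)\right\}.
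\]
For $Z\in\mathfrak h_m^n$ and $\gamma\in\Gamma[\dd^{-1},4\dd]$, put $j_v=\det(c_vZ_v+d_v)$ and
\begin{align*}
\theta_\eta(Z)&=\sum_{x\in\oo^m}\prod_{v|\infty}\exp\big(2\pi i(\eta_v\mathrm{Re}\,Z_v+i|\eta_v|\mathrm{Im}\,Z_v)[x_v]\big),\\
J(\gamma,Z)&=\frac{\theta_\eta(\gamma Z)}{\theta_\eta(Z)}\prod_{v|\infty}j_v^{\,l_v}|j_v|^{\kappa-l_v}.
\end{align*}
For $\eta=(-1)^\kappa$, the factor $J$ is the familiar $(\theta_1(\gamma Z)/\theta_1(Z))^{2\kappa+1}$. Let $\cT_m$ be the set of $T\in\Sym_m(F)$ such that $(T-\eta\lambda\,\tp\lambda)/4$ is half-integral for some $\lambda\in\oo^m$. The \emph{plus space} $M^+_k(m,\nn,\chi)$ consists of the holomorphic modular forms $h$ on $\mathfrak h_m^n$ which satisfy
\[
h(\gamma Z)=\prod_{v|\nn}\chi_v(\det d)^{-1}\cdot J(\gamma,Z)h(Z)\qquad(\gamma\in\Gamma[\dd^{-1},4\dd\nn])
\]
and whose Fourier expansion $\sum_Tc(T)\ee(TZ)$ is supported on $\cT_m$. For $\nn=\oo$ it does not depend on $\chi$, and we write $M_k^+(m)$. Siegel's operator $\Phi$ maps the plus space of degree $m$ to that of degree $m-1$.

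For $F=\Q$ and $m=1$ the plus space is due to Kohnen \cite{Ko}, and for $\kappa\geq2$ it contains Cohen's series $\mathcal H_\kappa$ \cite{Co}. The general spaces of level $4$ were introduced by Ibukiyama \cite{Ib}, Hiraga and Ikeda \cite{HI} and Su \cite{Su2}. The main theorem of \cite{Su1} generalizes $\mathcal H_\kappa$ to all $F$, for $m=1$, $\nn=\oo$, $\eta=(-1)^\kappa$ and $\kappa\geq1$ (with $\kappa\geq2$ if $F=\Q$). Our aim is to remove all of these restrictions.

Let $T\in\cT_m$ have rank $r$. At a finite place $v$, it is $GL_m(\oo_v)$-equivalent to $0\perp T'$ with $T'$ nonsingular, and for a suitable $\lambda\in\oo_v^r$ the matrix
\[
B_{T'}=\begin{pmatrix}-\eta&-\eta\,\tp\lambda/2\\-\eta\lambda/2&(T'-\eta\lambda\,\tp\lambda)/4\end{pmatrix}
\]
is half-integral. Let $\cF^+_v(T,X)\in\Z[X]$ be the polynomial part of the Siegel series of $B_{T'}$ (see Section 2). It equals $1$ for almost all $v$, and \cite{IK} gives it in closed form for every $v$. If $r$ is odd, we choose $T'$ over $F$ and let $\chi_T$ be the character of $F\big(\sqrt{(-1)^{(r-1)/2}\eta\det T'}\big)/F$. By $L(s,\nu)$ we mean the $L$-function of the Hecke character $\nu$ \emph{without the Euler factors at the primes dividing $\nn$}. For $T\succeq0$ we put
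\[
H_\chi(T)=\frac{2^{n\lfloor r/2\rfloor}\,C(T)}{\displaystyle\prod_{\substack{1\leq i\leq\min(r,2\kappa)\\ i\text{ odd}}}L(i-2\kappa,\chi^2)}\ \prod_{v\nmid\nn\infty}\cF^+_v\big(T,\chi(\pp_v)q_v^{\kappa-r-1}\big),
\]
where $q_v$ is the norm of the prime $\pp_v$ and
\[
C(T)=\begin{cases}
1&\text{if $r\leq2\kappa$ is even},\\
L\big(\frac{r+1}2-\kappa,\chi\chi_T\big)&\text{if $r<2\kappa$ is odd},\\
2&\text{if $r=2\kappa+1$ and $\chi_T=\chi$},\\
0&\text{otherwise}.
\end{cases}
\]
The \emph{Cohen series of degree $m$} is the formal series
\[
G^{(m)}_\chi(Z)=\sideset{}{'}\sum_{T\in\cT_m,\ T\succeq0}H_\chi(T)\,\ee(TZ).
\]
The prime means that, when $\nn=\oo$ and $\kappa\geq1$, the terms of rank $r\geq2\kappa$ are multiplied by $1/2$. Finally we set
\[
\epsilon=(-1)^{n\kappa(\kappa+1)/2},\qquad
m_0=\begin{cases}2\kappa-1&\text{if }F\neq\Q,\\2\kappa-3&\text{if }F=\Q.\end{cases}
\]
Our main result is assembled from Theorems 6.2, 7.4 and 9.2.

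\begin{mainthm}
For all $F,\kappa,\eta,\nn,\chi$ and $m$, the following are equivalent.
\begin{itemize}
\item[(a)] $G_\chi^{(m)}$ belongs to $M^+_k(m,\nn,\chi)$.
\item[(b)] Some $h\in M^+_k(m,\nn,\chi)$ satisfies $\Phi^{m-1}h=G_\chi^{(1)}$.
\item[(c)] In the case $\nn\neq\oo$: either $m\leq2\kappa$, or $\chi^2=1$.\\
In the case $\nn=\oo$: either $m\leq m_0$, or $\chi^2=1$ and $\epsilon=1$.
\end{itemize}
When they hold, $G_\chi^{(m)}$ is a Hecke eigenform at every finite place $v\nmid\nn$, even or odd.
\end{mainthm}

Now let $\nn=\oo$. Let $\cX$ be the set of characters of sign $l$ which are unramified at all finite places, and let $\cX_2=\{\chi\in\cX\mid\chi^2=1\}$. For $\eta=(-1)^\kappa$, the set $\cX$ is the dual of the class group. Let $M_k^{+,0}(m)\subset M_k^+(m)$ consist of the forms with constant term $0$ at every cusp, and put $A_\chi=\prod_{j=1}^\kappa L(1-2j,\chi^2)$. The next statement is Corollary 9.1.

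\begin{maincor}
The following forms are a basis of a complement of $M_k^{+,0}(m)$ in $M_k^+(m)$.
\begin{itemize}
\item[(1)] If $m\leq m_0$: the $G^{(m)}_\chi$ with $\chi\in\cX$.
\item[(2)] If $m=2\kappa$: the nonzero forms $A_\chi G^{(m)}_\chi+\epsilon A_{\bar\chi}G^{(m)}_{\bar\chi}$, one for each set $\{\chi,\bar\chi\}\subset\cX$. There are $(|\cX|+\epsilon|\cX_2|)/2$ of them.
\item[(3)] For all other $m$: the $G^{(m)}_\chi$ with $\chi\in\cX_2$ if $\epsilon=1$, and none if $\epsilon=-1$.
\end{itemize}
\end{maincor}

For $m=1$ these two statements contain the theorem and the corollary of \cite{Su1}; see Section 10. For $\nn\neq\oo$ we construct one series for each character, and we do not claim that these span the Eisenstein space.

Some other cases were known over $\Q$. Pei and Wang \cite{PW} treated $m=1$ and odd square-free $\nn$. For $\nn=\Z$ and large weight, Cohen series of higher degree were defined by Arakawa \cite{Ar}. For odd $\kappa$ they come from the first Fourier--Jacobi coefficient of a Siegel Eisenstein series of degree $m+1$ (see \cite{Bo,Ha}), which explains the matrix $B_{T'}$. Formulas with level in integral weight are in \cite{Ta,Ka}. Our analytic method is that of Shimura \cite{Sh1,Sh2}, and Proposition 7.2 is in substance his. The model for the exact range of degrees is Weissauer's work \cite{We2} on $Sp_m(\Z)$ in integral weight.

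The paper is arranged as follows. Sections 1--3 contain the local computations. Section 4 collects facts on holomorphic automorphic forms, and Section 5 introduces the Eisenstein series. We prove that (c) implies (a) in Section 6 for $\nn\neq\oo$ and in Section 7 for $\nn=\oo$. Section 8 gives the obstructions, from which we deduce the corollary and the rest of the theorem in Section 9. Section 10 has examples.

\section*{Notations}
We put $\rho=(m+1)/2$ and $s_m=k-\rho=\kappa-m/2$. We write $T\succ0$ (resp.\ $T\succeq0$) if $T$ is totally positive definite (resp.\ semi-definite), and $\ee(TZ)=\prod_{v|\infty}\exp(2\pi i\tr T_vZ_v)$. The rank of $T$ is always $r$. \emph{If $r$ is even, every factor containing $\chi_T$ is to be omitted.}

Let $\psi$ be the character of $\A/F$ with $\psi_v(x)=e^{2\pi ix}$ at the real places. At a finite place, $\varpi$ is a prime element, $q=q_v$, and $\delta$ generates $\dd_v$. The measure on $F_v$ gives $\oo_v$ volume $1$, or is the Lebesgue measure. On vectors and symmetric matrices we use the product over the independent entries. In $Sp_m$ we put
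\[
\uu(b)=\begin{pmatrix}1&b\\0&1\end{pmatrix},\quad
\mm(a)=\begin{pmatrix}a&0\\0&\tp a^{-1}\end{pmatrix},\quad
\ww_c=\begin{pmatrix}0&-c^{-1}\\c&0\end{pmatrix},\quad \ww=\ww_1,
\]
and $\mathbf d(a)=\mm(a\perp1_{m-1})$ for a scalar $a$. Let $P$ be the Siegel parabolic subgroup and $N=\{\uu(b)\}$. A tilde denotes the inverse image in the metaplectic double cover $\Mp_m$. For $Z\in\mathfrak h_m^n$ with imaginary part $Y$, we put $g_Z=\uu(\mathrm{Re}\,Z)\mm(Y^{1/2})$ and $\det Y=\prod_v\det Y_v$. The hyperbolic plane, with quadratic form $xy$, is $\mathbb H$.

\section{The Weil Representation and Plus Vectors}
Let $\omega$ be the Weil representation of $\Mp_m(F_v)$ on $\mathcal S(F_v^m)$ with $\omega(\uu(b))\phi(x)=\psi(\eta b[x])\phi(x)$. Define a genuine character $\mu$ of $\widetilde P$ by $\omega(p)\phi(0)=\mu(p)\phi(0)$. If $p$ lies over $\uu(b)\mm(a)$, then $|\mu(p)|=|\det a|^{1/2}$. The degenerate principal series $I_v(s,\chi)$ is the space of smooth functions with
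\[
f(pg)=\mu(p)\chi_v(\det a)|\det a|^{s+m/2}f(g).
\]

Let $v$ be finite. Let $\Gamma_v\subset\Xi_v$ be the closures of $\Gamma[\dd^{-1},4\dd]$ and $\Gamma[(4\dd)^{-1},4\dd]$ in $Sp_m(F_v)$. Then $Sp_m(F_v)=P\,\Xi_v$, and $\Xi_v$ is generated by $N\cap\Xi_v$ and its conjugate under $\ww_{4\delta}\in\Xi_v$. The characteristic function $\phi_v$ of $\oo_v^m$ is an eigenvector of $\widetilde\Gamma_v$.

Let $\Omega_v$ be the span of the characteristic functions $\phi^\lambda$ of the cosets $\lambda+2\oo_v^m\subset\oo_v^m$. The group $N\cap\Xi_v$ acts on the $\phi^\lambda$ by the pairwise distinct characters $\psi(\eta b[\lambda])$. The element $\ww_{4\delta}$ acts on $\Omega_v$ by a multiple of the finite Fourier transform, whose matrix has no zero entry. Hence $\Omega_v$ is an irreducible representation of $\widetilde\Xi_v$.

\begin{dfn}
A \emph{plus vector} in a smooth genuine representation $V$ of $\Mp_m(F_v)$ is the image of $\phi_v$ under a $\widetilde\Xi_v$-homomorphism $\Omega_v\to V$.
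\end{dfn}

By Schur orthogonality, the plus vectors form the image of the idempotent $E_v^K$ of \cite{HI,Su2}. A \emph{Hecke operator at $v$} is an element $E_v^K*\tau*E_v^K$, with $\tau$ a locally constant genuine function of compact support. For odd $v$, the plus vectors are the spherical vectors, and these operators form the spherical Hecke algebra.

The next lemma is \cite[Lemma 3.1]{Su2}, conjugated by $\mm(2)$. For $m=1$ it goes back to \cite{HI}.

\begin{lem}
A vector of $V$ is a plus vector if and only if $\widetilde\Gamma_v$ acts on it as on $\phi_v$ and it is a sum of eigenvectors of $N\cap\Xi_v$ with characters $\psi(\eta b[\lambda])$, $\lambda\in\oo_v^m$.
\end{lem}

\begin{dfn}
For every place $v$ we define $f_v\in I_v(s,\chi)$ by
\[
f_v(g)=\omega(g)\phi_v(0)\cdot\Psi_v(g).
\]
Here $\Psi_v$ is the function on $Sp_m(F_v)$ with $\Psi_v(\uu(b)\mm(a)g)=\chi_v(\det a)|\det a|^{s+m/2}\Psi_v(g)$ which is chosen as follows.
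\begin{itemize}
\item If $v\nmid\nn$ is finite, $\Psi_v=1$ on $\Xi_v$.
\item If $v|\nn$, then $\Psi_v=1$ on $\ww(N\cap\Xi_v)$ and $\Psi_v=0$ outside $P\ww(N\cap\Xi_v)$.
\item If $v$ is real, $\Psi_v(g)=j^{-l_v}|j|^{l_v-s-m/2}$ with $j=\det(ci+d)$, and we take $\phi_v(x)=\exp(-2\pi|\eta_v|\,\tp xx)$.
\end{itemize}
\end{dfn}

At a real place $f_v$ has weight $l_v+\sgn(\eta_v)/2=k$. For $v|\nn$, the Iwahori factorization shows that the closure of $\Gamma[(4\dd)^{-1},4\dd\nn]$ acts on $\Psi_v$ through $\chi_v(\det d)$.

\begin{lem}
Let $v$ be finite. If $\chi_v$ is ramified, $I_v(s,\chi)$ has no nonzero plus vector. If $v\nmid\nn$, its plus vectors are the multiples of $f_v$. In particular $f_v$ is then a Hecke eigenvector.
\end{lem}
\begin{proof}
By Frobenius reciprocity, the homomorphisms $\Omega_v\to I_v(s,\chi)$ correspond to the functionals on $\Omega_v$ which transform under $\widetilde P\cap\widetilde\Xi_v$ by $\mu\cdot\chi_v(\det a)$. Up to scalars, the only functional invariant under $N\cap\Xi_v$ is $\phi\mapsto\phi(0)$, and it transforms by $\mu$.
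\end{proof}

For $T\in\Sym_m(F_v)$ and large $\mathrm{Re}\,s$, we define the Whittaker function
\[
W_{T,v}(g)=\int_{\Sym_m(F_v)}\Big(\int_{F_v^m}\omega(\uu(b)g)\phi_v(x)\,dx\Big)\Psi_v(\ww\uu(b)g)\,\psi(-\tr Tb)\,db.
\]
It is a constant multiple of $\int f_v(\ww\uu(b)g)\psi(-\tr Tb)\,db$. A change of variables gives
\begin{equation}\label{shift}
W_{T,v}(\mm(u))/W_{0,v}(\mm(u))=W_{T[u],v}(1)/W_{0,v}(1).
\end{equation}

\section{The Whittaker Function at a Finite Place}
In this section $v$ is finite, and $\oo$ and $\cT_m$ denote the local objects. For $B\in\Sym_M(F_v)$ and small $X$, the Siegel series is
\[
b(B,X)=\int_{\Sym_M(F_v)}\psi(-\tr Bz/\delta)X^{o(z)}dz,\qquad q^{o(z)}=[z\oo^M+\oo^M:\oo^M].
\]
It vanishes unless $B$ is half-integral. If $B$ is half-integral and nonsingular, then (see \cite[\S2]{IK})
\begin{equation}\label{siegel}
b(B,X)=\frac{(1-X)\prod_{i=1}^{\lfloor M/2\rfloor}(1-q^{2i}X^2)}{1-\xi_Bq^{M/2}X}\,\cF_v(B,X)
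\end{equation}
with $\cF_v(B,X)\in\Z[X]$, and $\cF_v(B,X)=1$ if $2B$ is unimodular. Here $\xi_B=0$ for odd $M$. For even $M$, $\xi_B$ is $1$, $-1$ or $0$ according as $F_v\big(\sqrt{(-1)^{M/2}\det B}\big)/F_v$ is trivial, unramified quadratic or ramified. The polynomial of the introduction is $\cF_v^+(T,X)=\cF_v(B_{T'},X)$. We put $\cF_v^+(T,X)=0$ for $T\notin\cT_m$.

The following recursion is of a well-known type; compare \cite{Ki}.

\begin{lem}
Let $B=\left(\begin{smallmatrix}t&\tp y/2\\y/2&B_1\end{smallmatrix}\right)$ be half-integral of size $m+1$, with $t\in\oo$. Put $\sigma_t=1-X$ if $t$ is a unit and $\sigma_t=(1-X)(1+qX)$ otherwise. Then
\begin{align*}
b(B,X)={}&\sigma_t\int_{\oo^m}b\big(B_1-\tfrac12(a\,\tp y+y\,\tp a)+ta\,\tp a,\ qX\big)\,da\\
&+q^{m+2}X^2\,b\big(B[\varpi^{-1}\perp1_m],X\big).
\end{align*}
\end{lem}
\begin{proof}
It is enough to take $X=q^{-l}$ with $l$ a large integer. Choose $w_0,\dots,w_m$ independently and uniformly in the lattice $\mathbb H^l$ over $\oo$, and let $Q$ be its quadratic form. The distribution of the half-integral Gram matrix $Q[w]$ has Fourier transform $q^{-l\,o(z)}$. So it has the continuous density $b(B,X)$.

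The event $w_0\in\varpi\mathbb H^l$ has probability $X^2$, and the map $B\mapsto B[\varpi\perp1_m]$ multiplies volumes by $q^{-m-2}$. This gives the second term.

Counting modulo $\varpi$ shows that, on the primitive vectors, $Q(w_0)$ has density $\sigma_t$ at $t$. An isometry moves such a $w_0$ to the vector $(1,t)$ of the first plane. Write $w_i=(a_i,b_i,w_i')\in\mathbb H\perp\mathbb H^{l-1}$ for $i\geq1$. Then $a$ and $y=b+ta$ are independent and uniform, and $B_1=\frac12(a\,\tp y+y\,\tp a)-ta\,\tp a+Q[w']$. This gives the first term.
\end{proof}

\begin{prop}
Put $b_v^+(T,X)=|2|^{-m}\int_{\oo^m}b\big((T-\eta x\,\tp x)/4,\,qX\big)dx$. Then
\[
b^+_v(T,X)=\frac{\prod_{2\leq i\leq m+1,\ i\text{ even}}(1-q^iX^2)}{\prod_{r<i\leq m,\ i\text{ odd}}(1-q^{2m+2-i}X^2)}\cdot\frac{\cF_v^+(T,q^{m-r}X)}{1-\chi_T(\pp_v)q^{m-(r-1)/2}X}.
\]
\end{prop}
\begin{proof}
Both sides vanish if $T\notin\cT_m$. Otherwise the $x$ for which $(T-\eta x\,\tp x)/4$ is half-integral form one coset $\lambda+2\oo^m$. Define $B_T$ as in the introduction, allowing $T$ to be singular. Lemma 2.1 with $t=-\eta$ and $y=-\eta\lambda$ gives, after substituting $x=\lambda-2a$,
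\[
b(B_T,X)=(1-X)\,b_v^+(T,X).
\]
Since $\det B_T=-4^{-m}\eta\det T$, the case $r=m$ follows from \eqref{siegel}. If $T=0\perp T_1$ with $T_1$ of size $m-1$, then $B_T$ is equivalent to $0\perp B_{T_1}$. Lemma 2.1 with $t=0$ and $y=0$ gives
\[
b_v^+(T,X)=\frac{1-q^2X^2}{1-q^{m+2}X^2}\,b_v^+(T_1,qX).
\]
The formula follows by induction on $m-r$.
\end{proof}

\begin{prop}
If $v\nmid\nn$, then
\[
W_{T,v}(1)=\chi_v(4\delta)^m|4\delta|^{m(s-1/2)}|2|^m\,b_v^+(T,X_v),\qquad X_v=\chi(\pp_v)q^{-s-m/2-1}.
\]
If $v|\nn$, then $T\mapsto W_{T,v}(1)$ is a positive constant times the characteristic function of $\cT_m$.
\end{prop}
\begin{proof}
The inner integral in $W_{T,v}(1)$ is $\int_{\oo^m}\psi(\eta b[x])dx$. If $v\nmid\nn$, the relation $\ww=\mm(4\delta)\ww_{4\delta}$ gives
\[
\Psi_v(\ww\uu(b))=\chi_v(4\delta)^m|4\delta|^{m(s+m/2)}(qX_v)^{o(4\delta b)}.
\]
If $v|\nn$, then $\Psi_v(\ww\uu(b))$ is $1$ for $4\delta b\in\Sym_m(\oo)$ and $0$ otherwise. In both cases we substitute $z=4\delta b$.
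\end{proof}

\section{The Archimedean Case}
Let $v$ be real, and put $\alpha=(s+\rho+k)/2$ and $\beta=(s+\rho-k)/2$. Evaluating the Gaussian integral in the definition of $W_{T,v}$, we find
\begin{equation}\label{real}
W_{T,v}(g_Z)=(2|\eta_v|)^{-m/2}i^{-ml_v}(\det Y)^{(s+\rho)/2}e^{2\pi i\tr(T\,\mathrm{Re}Z)}\,\xi(Y,T),
\end{equation}
where
\[
\xi(Y,T)=\int_{\Sym_m(\mathbb R)}\det(Y-ib)^{-\alpha}\det(Y+ib)^{-\beta}e^{-2\pi i\tr Tb}\,db.
\]
We recall some results of \cite{Sh1}, in which $\alpha$ and $\beta$ are independent and $s=\alpha+\beta-\rho$. Put $\Gamma_m(s)=\pi^{m(m-1)/4}\prod_{j=0}^{m-1}\Gamma(s-j/2)$. In the domain of convergence, $\xi(Y,T)$ equals
\begin{equation}\label{cone}
\frac{(2\pi)^{m(\alpha+\beta)}e^{-2\pi\tr TY}}{2^{m(m-1)/2}\Gamma_m(\alpha)\Gamma_m(\beta)}
\int_{\substack{U>0\\U+T>0}}e^{-4\pi\tr UY}\det(U+T)^{\alpha-\rho}(\det U)^{\beta-\rho}dU.
\end{equation}
In particular
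\begin{equation}\label{xizero}
\xi(Y,0)=2^m\pi^{m\rho}\det(2Y)^{-s}\frac{\Gamma_m(s)}{\Gamma_m(\alpha)\Gamma_m(\beta)}.
\end{equation}
Let $T$ have $r_v^+$ positive and $r_v^-$ negative eigenvalues. By \cite[Theorem 4.2 and (4.34.K)]{Sh1},
\begin{equation}\label{entire}
\xi(Y,T)=\frac{\Gamma_{m-r}(s)}{\Gamma_{m-r_v^-}(\alpha)\,\Gamma_{m-r_v^+}(\beta)}\,\xi^*(Y,T),
\end{equation}
where $\xi^*$ is entire in $(\alpha,\beta)$. If $T>0$ and $\beta=0$, then $\xi(Y,T)$ is a multiple of $e^{-2\pi\tr TY}$ as a function of $Y$.

\begin{lem}
Let $s=t-s_m$. At $t=0$ the quotient $W_{T,v}(g_Z)/W_{0,v}(g_Z)$ is regular, and its order is at least the number of even integers $i$ with $r_v^+<i\leq\min(r,2\kappa)$. If $r_v^-=0$, its value is $2^{\min(\lfloor r/2\rfloor,\kappa)}e^{2\pi i\tr TZ}$.
\end{lem}
\begin{proof}
We have $\alpha=\rho+t/2$ and $\beta=t/2-s_m$. By \eqref{xizero} and \eqref{entire}, the quotient is the product of a function regular at $t=0$ and
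\[
\prod_{i=1}^{r_v^+}\Gamma\Big(\frac t2+\frac i2-\kappa\Big)\Big/\prod_{i=1}^{r}\Gamma\Big(t+\frac i2-\kappa\Big).
\]
This gives the order. If $r_v^-=0$, the displayed expression tends to $2^{\min(\lfloor r/2\rfloor,\kappa)}$, and the regular function is $e^{2\pi i\tr(T\,\mathrm{Re}Z)}\xi^*(Y,T)/\xi^*(Y,0)$. The point $t=0$ lies on the line $\alpha=\rho$. On that line $s=\beta$, so $\xi^*(Y,T)/\xi^*(Y,0)=\xi(Y,T)/\xi(Y,0)$. This equals $e^{-2\pi\tr TY}$ by \eqref{cone} and analytic continuation in $\beta$.
\end{proof}

\section{Automorphic Forms on $\Mp_m(\A)$}
Let $\cM_m$ be the space of genuine automorphic forms $\varphi$ on $Sp_m(F)\backslash\Mp_m(\A)$, of weight $k$ and any level, for which $h(Z)=(\det Y)^{-k/2}\varphi(g_Z)$ is holomorphic. By strong approximation $h$ determines $\varphi$, and we identify the two. The space $\cM_m$ is an admissible representation of $\Mp_m(\A_f)$.

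The function $\theta_\eta$ comes from the theta series $\sum_{x\in F^m}\omega(g)(\otimes_v\phi_v)(x)$. Hence $h$ obeys the transformation law of the introduction exactly when, at each finite place, the group of level $4\nn$ acts on $\varphi$ as it does on $f_v$. By Lemma 1.2, $M_k^+(m)$ is the set of $\varphi\in\cM_m$ which are plus vectors at all finite places.

We denote the adelic Fourier coefficients along $N$ by $\varphi_T$ and those of $h$ by $c(T)$. For $0\leq j\leq m$, let $P_j$ be the standard parabolic subgroup with Levi factor $GL_{m-j}\times Sp_j$. If $\varphi\in\cM_m$ and $T=0_{m-j}\perp T'$, then $\varphi_T$ is left invariant under the elements $\mm\left(\begin{smallmatrix}a&*\\0&1_j\end{smallmatrix}\right)$ with $\det a=1$. Indeed, this is clear for rational elements, it follows from holomorphy for archimedean ones, and these generate a dense subgroup. So the constant term along $P_j$ is $\varphi_{P_j}=\sum_{T'}\varphi_{0\perp T'}$, which is the adelic form of $\Phi^{m-j}h$. For $j<m$ it is a finite sum
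\begin{equation}\label{components}
\varphi_{P_j}=\sum_{\chi'}\varphi_{j,\chi'},
\end{equation}
where $\chi'$ runs over characters of sign $l$ and $\widetilde{GL}_{m-j}(\A)$ acts on the left of $\varphi_{j,\chi'}$ by $\mu\cdot\bar\chi'(\det)|\det|^\kappa$. We call $\varphi_0=\varphi_{P_0}$ \emph{the} constant term. Its component $\varphi_{0,\chi'}$ lies in $I(s_m,\bar\chi')=\otimes_vI_v(s_m,\bar\chi')$.

Let $S\succ0$ have size $m-1$. The theta components of the Fourier--Jacobi coefficient of index $S$ are holomorphic Hilbert modular forms of weight $k-(m-1)/2$. One of them is $\sum_tc(t\perp S)\ee(t\tau)$. Adelically (see \cite{Ik}), their linear combinations $\varphi_{S,\phi}$ are indexed by Schwartz functions $\phi$ on $\A^{m-1}$ with real components $e^{-2\pi S[x]}$. The constant term of $\varphi_{S,\phi}$ is
\begin{equation}\label{FJ}
g\longmapsto\int_{\A^{m-1}}\varphi_{0\perp S}\Big(\mm\begin{pmatrix}1&0\\x&1_{m-1}\end{pmatrix}g\Big)\overline{\omega_S(g)\phi(x)}\,dx,
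\end{equation}
where $\omega_S$ is the Weil representation of $\widetilde{SL}_2(\A)$ attached to $S$. The next lemma is familiar from the theory of singular forms \cite{Fr}.

\begin{lem}
If $m\leq2\kappa$, every nonzero $\varphi\in\cM_m$ has $c(T)\neq0$ for some $T\succ0$.
\end{lem}
\begin{proof}
Suppose that the largest rank in the support of $c$ is $r<m$. Applying an element of $GL_m(F)$ and a power of $\Phi$, we get a form of degree $r+1$ with $c(0\perp S)\neq0$ for some $S\succ0$ and $c(t\perp S)=0$ for $t\neq0$. Then a nonzero constant is a modular form of weight $k-r/2>0$, which is absurd.
\end{proof}

\section{Construction of the Eisenstein Series}
\begin{dfn}
We put $f_\chi(g,s)=\prod_vf_v(g_v)$ and
\[
E(g,s,\chi)=E^{(m)}(g,s,\chi)=\sum_{\gamma\in P(F)\backslash Sp_m(F)}f_\chi(\gamma g,s).
\]
\end{dfn}

The series converges for $\mathrm{Re}\,s>\rho$. It has a meromorphic continuation and satisfies the usual functional equation \cite{MW}. By Lemma 1.4 it is a Hecke eigenform at every finite $v\nmid\nn$.

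The element $\ww\in Sp_m(F)$ acts on $\mathcal S(\A^m)$ as a Fourier transform for the Tamagawa measure. So the terms with $\gamma\in P\ww N$ add up to $\sum_{T\in\Sym_m(F)}W_T(g,s)$, where
\begin{equation}\label{euler}
W_T(g,s)=D^{-m(m+3)/4}\prod_vW_{T,v}(g_v).
\end{equation}
The other terms contribute only to singular Fourier coefficients. We put $\mathbf c(s,\chi)=W_0(1,s)$. By \eqref{real} and \eqref{xizero},
\begin{equation}\label{Wzero}
W_0(g_Z,s)=\mathbf c(s,\chi)(\det Y)^{(\rho-s)/2}.
\end{equation}
By Proposition 2.2, the product $\prod_{v\nmid\nn\infty}b_v^+(T,X_v)$ equals
\begin{multline}\label{Lprod}
\frac{L\big(s+\frac{r+1-m}2,\chi\chi_T\big)\prod_{r<i\leq m,\ i\text{ odd}}L(2s+i-m,\chi^2)}{\prod_{2\leq i\leq m+1,\ i\text{ even}}L(2s+m+2-i,\chi^2)}\\
\times\prod_{v\nmid\nn\infty}\cF_v^+\big(T,\chi(\pp_v)q_v^{m/2-s-r-1}\big).
\end{multline}
For odd $r$ and real $v$ we have
\begin{equation}\label{parity}
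(\chi\chi_T)_v(-1)=(-1)^{\kappa-(r-1)/2+r_v^-}.
\end{equation}

\begin{lem}
Let $\nu$ have finite order and let $j\geq1$. If at least one Euler factor has been removed, the order of $L(s,\nu)$ at $s=1-j$ is at least the number of real places with $\nu_v(-1)\neq(-1)^j$.
\end{lem}
\begin{proof}
Each such place gives a pole of the gamma factor. The completed $L$-function is regular at $1-j$ unless $\nu=1$ and $j=1$. In that case the removed factor supplies a further zero.
\end{proof}

The following device of Shimura lets us ignore the small Bruhat cells in questions of holomorphy.

\begin{lem}
Fix a finite place $v_0$. Then $E$ is a finite sum of translates, by elements of $\widetilde\Xi_{v_0}$, of Eisenstein series $E'$ with $E'(g_Z,s)=\sum_TW'_T(g_Z,s)$. Here $W'_T$ is the product \eqref{euler} with the factor at $v_0$ replaced by an entire function of $s$.
\end{lem}
\begin{proof}
The $\Xi_{v_0}$-translates of the open cell cover the compact totally disconnected space $P\backslash Sp_m(F_{v_0})$. Hence $f_{v_0}$ is a finite sum of translates of entire sections which are compactly supported in $P\backslash P\ww N$.
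\end{proof}

Note also that such a family is regular at a point as soon as all its Fourier coefficients at all $g_Z$ are. Otherwise its leading Laurent coefficient would be a nonzero automorphic form with vanishing Fourier expansion.

\section{The Case $\nn\neq\oo$}
We evaluate at the point $s=-s_m$, where the $L$-values at negative integers appear directly. For any $T\in\Sym_m(F)$ and $s=t-s_m$, put
\[
R_T(Z,t)=\frac{L\big(t+\frac{r+1}2-\kappa,\chi\chi_T\big)}{\prod_{1\leq i\leq r,\ i\text{ odd}}L(2t+i-2\kappa,\chi^2)}\prod_{v|\infty}\frac{W_{T,v}(g_Z)}{W_{0,v}(g_Z)}.
\]
By Proposition 2.3 and \eqref{Lprod}, $W_T(g_Z,s)=0$ for $T\notin\cT_m$, and for $T\in\cT_m$
\begin{equation}\label{ratio}
\frac{W_T(g_Z,s)}{W_0(g_Z,s)}=R_T(Z,t)\prod_{v\nmid\nn\infty}\cF_v^+\big(T,\chi(\pp_v)q_v^{\kappa-r-1-t}\big).
\end{equation}

\begin{lem}
Let $\nn$ be arbitrary, and assume that $m\leq2\kappa$ or $\chi^2=1$. Then $R_T$ is regular at $t=0$.
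\begin{itemize}
\item[(1)] If $T\succeq0$, then $R_T(Z,0)$ is a constant times $\ee(TZ)$. For $T\in\cT_m$ the value of \eqref{ratio} is $H_\chi(T)\ee(TZ)$.
\item[(2)] If $T\not\succeq0$ and $\nn\neq\oo$, then $R_T(Z,0)=0$.
\end{itemize}
\end{lem}
\begin{proof}
First let $r\leq2\kappa$. The denominator is finite and nonzero at $t=0$, because $\chi^2$ is totally even and $i-2\kappa$ is odd and negative. The numerator is regular. So Lemma 3.1 gives the regularity and (1). For (2), take $v$ with $r_v^-\geq1$. If $r$ is even or $r_v^-\geq2$, there is an even $i$ with $r_v^+<i\leq r$, and the factor at $v$ vanishes. If $r$ is odd and $r_v^-=1$, the numerator vanishes by \eqref{parity} and Lemma 5.2 with $j=\kappa-(r-1)/2$.

Now let $r>2\kappa$, so that $\chi^2=1$. The denominator has a simple pole, from $i=2\kappa+1$. Hence the quotient of $L$-functions tends to $0$, unless $r=2\kappa+1$ and $\chi_T=\chi$. In that case it contains the factor $L(1+t,1)/L(1+2t,1)$, which tends to $2$. This proves the regularity and (1). In the same case all $r_v^-$ are even by \eqref{parity}. If one of them is positive, then $r_v^+<2\kappa$, and Lemma 3.1 gives a zero with $i=2\kappa$.
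\end{proof}

\begin{thm}
Let $\nn\neq\oo$, and assume that $m\leq2\kappa$ or $\chi^2=1$. Then $G_\chi^{(m)}$ is the value of $E(g,s,\chi)/\mathbf c(s,\chi)$ at $s=-s_m$. It lies in $M_k^+(m,\nn,\chi)$ and is a Hecke eigenform at all finite $v\nmid\nn$.
\end{thm}
\begin{proof}
At a place dividing $\nn$, the section is supported in the open cell. Thus $E(g_Z,s,\chi)=\sum_TW_T(g_Z,s)$. By \eqref{Wzero} and Lemma 6.1, the quotient is regular at $s=-s_m$, with value $(\det Y)^{k/2}G_\chi^{(m)}(Z)$. It inherits its level and its Hecke property from $f_\chi$.
\end{proof}

\section{The Case $\nn=\oo$}
Now $\chi\in\cX$ and $f_\chi(1,s)=1$. The intertwining operator sends $f_\chi(\cdot,s)$ to $W_0(\cdot,s)\in I(-s,\bar\chi)$. By Lemma 1.4 this image is $\mathbf c(s,\chi)f_{\bar\chi}(\cdot,-s)$. Hence the functional equation reads
\begin{equation}\label{FE}
E(g,s,\chi)=\mathbf c(s,\chi)E(g,-s,\bar\chi).
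\end{equation}
We write $E_m(\chi)$ for the value of $E^{(m)}(g,s,\bar\chi)$ at $s=s_m$ when it exists, and we put $E^{(0)}=1$.

\begin{lem}
If $m=2\kappa$, then $\mathbf c(0,\chi)=\epsilon A_\chi/A_{\bar\chi}$.
\end{lem}
\begin{proof}
By Proposition 2.3 and \eqref{Lprod}, the power of $D$ and the finite places in \eqref{euler} contribute
\[
\chi(\dd)^{2\kappa}D^{-\kappa(2\kappa+1)/2}\prod_{j=1}^\kappa\frac{L(1-2j,\chi^2)}{L(2j,\chi^2)}.
\]
Put $a_j=(2\pi)^{2j}/(2\Gamma(2j))$. As $s\to0$ we have $\Gamma_m(s)/\Gamma_m(s/2)\to2^{-\kappa}$, and the duplication formula gives $\pi^{m\rho}/\Gamma_m(\rho)=\prod_{j=1}^\kappa a_j$. So by \eqref{real} and \eqref{xizero} a real place contributes $|\eta_v|^{-\kappa}(-1)^{\kappa l_v}\prod_ja_j$. We have $\prod_{v|\infty}|\eta_v|=1$ and $\prod_{v|\infty}(-1)^{l_v}=\chi(-1)=1$. It remains to insert the functional equation
\[
L(2j,\chi^2)=\chi(\dd)^2D^{1/2-2j}\big((-1)^ja_j\big)^nL(1-2j,\bar\chi^2).\qedhere
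\]
\end{proof}

\begin{prop}\leavevmode
\begin{itemize}
\item[(1)] If $m<2\kappa$, then $E_m(\chi)$ exists. If $m\leq m_0$, it lies in $\cM_m$.
\item[(2)] If $m=2\kappa$, or if $m>2\kappa$ and $\chi^2=1$, then $E_m(\chi)$ exists and lies in $\cM_m$.
\end{itemize}
\end{prop}
\begin{proof}
It suffices to treat the series $E'$ of Lemma 5.3. So all $L$-functions in this proof lack the Euler factor at $v_0$.

(1) Put $e=2\kappa-m\geq1$ and $d=m-r$. We bound the order of $W_T'$ at $s=e/2$, where $\beta=0$, by means of \eqref{entire} and of \eqref{Lprod} for $\bar\chi$. The denominator of \eqref{Lprod} is finite and nonzero there. The gamma factors at a real place $v$ have order at least
\[
\lceil(d+r_v^-)/2\rceil-\max\big(0,\lceil(d-e)/2\rceil\big).
\]
If $d-e$ is odd and positive, then $r$ is odd and $L(\cdot,\bar\chi\chi_T)$ is evaluated at $1-j$, where $j=(d-e+1)/2$. By \eqref{parity} and Lemma 5.2, it has one zero for each $v$ with $e+r_v^-$ odd. Counting this zero with $v$, we see that in all cases $v$ contributes at least
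\[
o_v=\big\lceil(\min(d,e)+r_v^-)/2\big\rceil.
\]
At most one factor in the numerator of \eqref{Lprod} has a pole, and the pole is simple. It requires either $d\geq e$, or $d=e-1$ and $\chi_T=\chi$. In the latter case $r_v^-\equiv e\pmod2$ for all $v$, by \eqref{parity}. In both cases $o_v\geq\lceil e/2\rceil$ for all $v$.

So if there is a pole, the total order is at least $n\lceil e/2\rceil-1$. This is nonnegative, and it is positive for $m\leq m_0$. If there is no pole, the order is at least $\sum_vo_v$, which is positive unless $T\succ0$. For $T\succ0$ the value is a multiple of $(\det Y)^{k/2}\ee(TZ)$. This proves (1).

(2) By \eqref{FE} we must evaluate $E(g,s,\chi)/\mathbf c(s,\chi)$ at $s=-s_m$. The $T$-th coefficient of $E'/\mathbf c$ is
\[
(\det Y)^{(\rho-s)/2}R_T(Z,t)\big/b^+_{v_0}(0,X_{v_0})
\]
times an entire function of $t$ which does not depend on $Z$. At $t=0$ we have $|X_{v_0}|^2=q^{2\kappa-2m-2}$. The integer $2m+2-2\kappa$ is even and exceeds $m+1$, so $b^+_{v_0}(0,X_{v_0})$ is finite and nonzero by Proposition 2.2. Now apply Lemma 6.1 with the modulus $\pp_{v_0}$.
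\end{proof}

\begin{lem}
For $a\in\A^\times$ and $g\in\Mp_{m-1}(\A)$,
\begin{multline}\label{klingen}
E^{(m)}_{P_{m-1}}(\mathbf d(a)g,s,\bar\chi)=f_{\bar\chi}(\mathbf d(a),s)E^{(m-1)}(g,\tfrac12+s,\bar\chi)\\
+\mathbf c(s,\bar\chi)f_\chi(\mathbf d(a),-s)E^{(m-1)}(g,\tfrac12-s,\chi).
\end{multline}
If $m\neq2\kappa$ and $E_m(\chi)\in\cM_m$, then the second term vanishes at $s=s_m$, and $E_{m-1}(\chi)\in\cM_{m-1}$.
\end{lem}
\begin{proof}
The set $P\backslash Sp_m/P_{m-1}$ has two elements. As in \cite{KR1}, their contributions are homogeneous in $|a|$, of degrees $\rho+s$ and $\rho-s$. The restriction of $f_{\bar\chi}(\cdot,s)$ to $\Mp_{m-1}(\A)$ is the section of degree $m-1$ with parameter $s+1/2$. This identifies the first contribution, and \eqref{FE} identifies the second.

If $s_m\neq0$, the two degrees differ at $s_m$, so each term is regular there. By \eqref{components} the sum has degree $k=\rho+s_m$. The last assertion follows, since $s_m+1/2=s_{m-1}$.
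\end{proof}

\begin{thm}
Let $\nn=\oo$.
\begin{itemize}
\item[(1)] If $m\leq m_0$, or if $\chi^2=1$ and $\epsilon=1$, then $G_\chi^{(m)}\in M_k^+(m)$. Its constant term is $f_{\bar\chi}(\cdot,s_m)$.
\item[(2)] If $m=2\kappa$, then $A_\chi G^{(m)}_\chi+\epsilon A_{\bar\chi}G^{(m)}_{\bar\chi}=A_\chi E_m(\chi)\in M_k^+(m)$. Its constant term is $A_\chi f_{\bar\chi}(\cdot,0)+\epsilon A_{\bar\chi}f_\chi(\cdot,0)$.
\end{itemize}
Those of these forms which are not zero are Hecke eigenforms at all finite places.
\end{thm}
\begin{proof}
Assume that $m\leq2\kappa$ or $\chi^2=1$, and that $\varphi=E_m(\chi)$ lies in $\cM_m$. It is a plus vector at all finite places, so $\varphi\in M_k^+(m)$. For $T\succeq0$ and $u\in GL_m(\A_f)$, define $c_m(T,u)$ by
\[
\varphi_T(\mm(u)g_Z)=c_m(T,u)\,f_{\bar\chi}(\mm(u)g_Z,s_m)\,\ee(TZ).
\]
The classical coefficients are the $c_m(T,1)$. By Lemma 1.4, the $c_m(0,u)$ determine $\varphi_0$. Define $H_\chi(T,u)$ like $H_\chi(T)$, with $\cF_v^+(T[u_v],\cdot)$ in place of $\cF_v^+(T,\cdot)$. From \eqref{FE}, \eqref{shift} and Lemma 6.1(1) we get
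\begin{equation}\label{nonsing}
c_m(T,u)=H_\chi(T,u)\qquad(T\succ0).
\end{equation}

Both $c_m$ and $H_\chi$ are right invariant under $\prod_vGL_m(\oo_v)$, and both take the same value at $(T[\gamma],u)$ and $(T,\gamma u)$ for $\gamma\in GL_m(F)$. So for singular $T$ we may assume that $T=0\perp T_1$ and $u=\left(\begin{smallmatrix}a&*\\0&u_1\end{smallmatrix}\right)$, with $T_1$ and $u_1$ of size $m-1$. Then $H_\chi(T,u)=H_\chi(T_1,u_1)$. By Section 4, $\varphi_T$ is the $T_1$-th coefficient of $\varphi_{P_{m-1}}$. Hence Lemma 7.3 gives
\begin{equation}\label{descent}
c_m(T,u)=c_{m-1}(T_1,u_1)\qquad(m\neq2\kappa).
\end{equation}
By induction, $c_m=H_\chi$ if $m<2\kappa$ or $\kappa=0$. With Proposition 7.2, this proves (1) for $m\leq m_0$ and for $\kappa=0$.

Let $m=2\kappa$. Both terms of \eqref{klingen} are regular at $s=0$. If $F\neq\Q$, then $E_{m-1}(\chi)$ and $E_{m-1}(\bar\chi)$ are holomorphic. If $F=\Q$, then $\chi=1$ and \eqref{klingen} is $(1+\epsilon)f_1(\mathbf d(a),0)E_{m-1}(1)$. So either it vanishes or $E_{m-1}(1)$ is holomorphic. In every case we obtain, for singular $T$,
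\[
c_m(T,u)=H_\chi(T,u)+\mathbf c(0,\bar\chi)\chi^2(\det u)H_{\bar\chi}(T,u).
\]
Note that $\chi^2(\det u)$ is unchanged by the reductions above. For $T\succ0$, \eqref{FE} and \eqref{nonsing} give $c_m(T,1)=H_\chi(T)=\mathbf c(0,\bar\chi)H_{\bar\chi}(T)$. In view of the factor $1/2$ in the definition of $G$, we get
\[
E_m(\chi)=G^{(m)}_\chi+\mathbf c(0,\bar\chi)G^{(m)}_{\bar\chi}.
\]
Now (2) follows from Lemma 7.1.

Finally let $\kappa\geq1$, $\chi^2=1$ and $\epsilon=1$. Then $E_{2\kappa}(\chi)=2G_\chi^{(2\kappa)}$. By \eqref{nonsing} and \eqref{descent}, $E_m(\chi)=2G^{(m)}_\chi$ with $c_m(0,u)=2$ for all $m\geq2\kappa$. We have also seen that $E_{2\kappa-1}(\chi)$ is holomorphic. By Lemma 7.3 the same holds for all $m<2\kappa$, and then $E_m(\chi)=G_\chi^{(m)}$.
\end{proof}

\section{Restrictions on the Constant Terms}
We use Satake parameters at the odd places, normalized by means of $\mu$. The parameter of an irreducible spherical genuine representation of $\Mp_m(F_v)$ is a multiset $\{z_1^{\pm1},\dots,z_m^{\pm1}\}$. It determines the representation and is compatible with parabolic induction. For a unitary representation it is stable under complex conjugation, and its elements have absolute value at most $q^m$. The spherical constituents of $I_v(s_m,\bar\chi)$ and $I_v(-s_m,\chi)$ have the parameter
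\[
\Sigma_m(\chi)=\big\{(\chi(\pp_v)q^{k-i})^{\pm1}\mid1\leq i\leq m\big\}.
\]
Let $\cM_m[\chi]$ be the space of $\varphi\in\cM_m$ which are generalized eigenvectors with this parameter at almost all places. By admissibility it is a direct summand of the representation $\cM_m$. The projection onto it preserves plus vectors and does not change $\varphi_{0,\chi}$.

If $\chi^2=1$, we let $F(\sqrt\Delta)$ be the field of $\chi$, so that $(-1)^\kappa\eta\Delta\succ0$. We consider the quadratic spaces
\[
V_0=\langle\eta\Delta\rangle,\qquad V_a=\langle\eta,1,-\Delta\rangle\perp\mathbb H^{a-1}\quad(a\geq1).
\]
The space $V_a$ has dimension $2a+1$ and determinant $(-1)^a\eta\Delta$.

\begin{lem}
Let $\chi^2=1$, and let $\chi$ be unramified at the finite place $v$. If $a=0$, assume that $2\Delta$ is a unit at $v$. Let $\pi$ be a subquotient of the representation generated by the plus vector of $I_v(a-m/2,\chi)$. If $T$ is nonsingular and $\pi$ has a nonzero functional transforming under $N$ by $\psi(\tr Tb)$, then $V_a$ represents $T$ over $F_v$.
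\end{lem}
\begin{proof}
The plus vector has the form $g\mapsto\omega_{V_a}(g)\phi(0)$, where $\omega_{V_a}$ is the Weil representation on $\mathcal S(V_a(F_v)^m)$. For $a=0$ take $\phi=\phi_v$. For $a\geq1$, the complement of $\langle\eta\rangle$ contains an even unimodular $\oo_v$-lattice $L$, and we take the product of $\phi_v$ and the characteristic function of $(2L)^m$. Thus $\pi$ is a subquotient of $\omega_{V_a}$. The twisted Jacquet functor for $T$ is exact, and it kills $\omega_{V_a}$ if $V_a$ does not represent $T$.
\end{proof}

\begin{lem}
Let $\varphi\in\cM_m[\chi]$.
\begin{itemize}
\item[(1)] If $m<2\kappa$ and $\varphi_0=0$, then $\varphi=0$.
\item[(2)] If $m=2\kappa$ and $\varphi_{0,\chi'}=0$, then $\varphi_{m-1,\chi'}=0$. In particular $\varphi$ is a cusp form if $\varphi_0=0$.
\end{itemize}
\end{lem}
\begin{proof}
(1) Suppose that $\varphi\neq0$, and let $j\geq1$ be minimal with $\varphi_{P_j}\neq0$. Then $\varphi_{P_j}$ is cuspidal on $\Mp_j$. So there are an irreducible cuspidal $\pi\subset\cM_j$ and a character $\chi'$ such that, for almost all $v$, $\Sigma_m(\chi)$ is the union of the parameter of $\pi_v$ and $\{(\chi'(\pp_v)q^{k-i})^{\pm1}\mid j<i\leq m\}$.

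We have $|k-i|<k-1$ for $2\leq i\leq m$. Hence $\chi(\pp_v)q^{k-1}$ is the unique element of largest absolute value in the parameter of $\pi_v$. As $\pi_v$ is unitary, this number is real and $k-1\leq j$. Therefore $\chi^2=1$ and $j\geq\kappa$. All elements of $\Sigma_m(\chi)$ now have the same sign, so $\pi_v$ has the parameter $\Sigma_j(\chi)$.

Some form in $\pi$ has a nonzero coefficient at some $T\succ0$ of size $j$. By Lemma 8.1, $V_{j-\kappa}$ represents $T$ at almost all places. Thus $2(j-\kappa)+1\geq j$, which forces $j=2\kappa-1$ and equality of the dimensions. It follows that $\det T$ equals $(-1)^{\kappa-1}\eta\Delta$ modulo squares at almost all places, and hence in $F$. But the latter number is totally negative.

(2) Suppose that $\varphi_{m-1,\chi'}\neq0$. For almost all $v$, the number $\chi'(\pp_v)q^{k-m}$ lies in $\Sigma_m(\chi)$, so $\chi'(\pp_v)=\chi(\pp_v)^{\pm1}$. Since $m=2\kappa$, this gives $\Sigma_m(\chi)=\Sigma_m(\chi')$. Therefore the restrictions to $\Mp_{m-1}(\A)$ of the translates of $\varphi_{m-1,\chi'}$ under $\Mp_m(\A_f)$ lie in $\cM_{m-1}[\chi']$. Their constant terms vanish, so they are zero by (1). This is a contradiction.
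\end{proof}

\begin{prop}
If $m>2\kappa$ and $\chi^2\neq1$, then $\varphi_{0,\chi}=0$ for all $\varphi\in\cM_m$.
\end{prop}
\begin{proof}
By \eqref{components}, the cuspidal exponents of $\varphi$ are of the form $(k-m,\dots,k-j-1)$, on the Levi subgroups $GL_1^{m-j}\times Sp_j$. The sum of the first $i$ entries is at most $i(k-\rho)<0$. By Langlands' criterion \cite[I.4.11]{MW}, $\varphi$ is square integrable; this observation is Weissauer's \cite{We1}. So $\cM_m$ is unitary. If $\cM_m[\chi]\neq0$, then $\Sigma_m(\chi)$ is stable under conjugation for almost all $v$. Its unique element of largest absolute value is $\bar\chi(\pp_v)q^{m-k}$, so $\chi^2=1$.
\end{proof}

Part (2) below adapts the argument of Kudla and Rallis \cite{KR2} on incoherent collections of quadratic spaces.

\begin{prop}
Let $m=2\kappa$ and $\varphi\in\cM_m[\chi]$.
\begin{itemize}
\item[(1)] If $\chi^2\neq1$ and $\varphi_0\in I(0,\bar\chi)$, then $\varphi_0=0$.
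\item[(2)] If $\chi\in\cX_2$ and $\varphi_0$ is the section $f_\chi(\cdot,0)$ of Section 7, then $\epsilon=1$.
\end{itemize}
\end{prop}
\begin{proof}
(1) Suppose that $\varphi_0\neq0$. After a translation we have $c(0)\neq0$. By Lemma 4.1 in degree $m-1$, there is $S\succ0$ with $c(0\perp S)\neq0$. Let the finite part of $\phi$ be the characteristic function of a small neighbourhood of $0$. Then $\varphi_{S,\phi}$ is a holomorphic Hilbert modular form of weight $1$, and its constant term \eqref{FJ} is nonzero at $g=1$. By Lemma 8.2(2) we have $\varphi_{P_{m-1}}=\varphi_{m-1,\chi}$. Substituting $x\mapsto a^{-1}x$ in \eqref{FJ}, we see that $\mathbf d(a)$ acts on this constant term by $\nu(a)|a|$, where $\nu$ is $\bar\chi$ times a quadratic character. In particular $\nu\neq\nu^{-1}$.

On the other hand, a holomorphic Hilbert modular form of weight $1$ is the sum of a cusp form and of values at $s=0$ of Eisenstein series \cite[\S8]{Sh3}. So its constant term is fixed by the intertwining operator at $s=0$. That operator exchanges the representations induced from $\nu$ and $\nu^{-1}$, which is a contradiction.

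(2) We may assume that $\varphi$ is orthogonal to the cusp forms. By Lemma 8.2(2), the constant term is then injective on the representation generated by $\varphi$. Choose $T\succ0$ with $c(T)\neq0$, by Lemma 4.1. By Lemma 8.1, $V_\kappa$ represents $T$ at every finite place. So at every finite place it is isometric to the totally positive space $T\perp\langle(-1)^\kappa\eta\Delta\det T\rangle$. By the product formula for the Weil index, the sums of the real signatures of the two spaces agree modulo $8$.

The signature of $V_\kappa$ at $v$ is $1$ for even $\kappa$ and $1-2\sgn\Delta_v$ for odd $\kappa$. The number of $v$ with $\Delta_v<0$ is even, since $\chi(-1)=1$. Hence $n(2\kappa+1)\equiv(-1)^\kappa n\pmod8$, which says that $\epsilon=1$.
\end{proof}

\begin{prop}
Let $F=\Q$, $\eta=(-1)^\kappa$, $\epsilon=-1$ and $m\geq2\kappa-2$. Then $c(0)=0$ for every $h\in M_k^+(m)$.
\end{prop}
\begin{proof}
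For $\kappa=1$, the space $M^+_{3/2}(1)$ is isomorphic to the space of Jacobi forms of weight $2$ and index $1$, which is zero \cite{EZ}. So, applying $\Phi$, we may assume that $\kappa\geq2$ and $m=2\kappa-2$. Suppose that $c(0)=1$. We may also assume that $h\in\cM_m[1]$. Then Theorem 7.4(1) and Lemma 8.2(1) give $\Phi h=G_1^{(m-1)}$.

Let $L$ be the root lattice $A_1$ if $\kappa\equiv1$, and $E_7$ if $\kappa\equiv2\pmod 4$, with $Q(x)=(x,x)/2$. Its discriminant form is $(\Z/2\Z,-\eta x^2/4)$. For $\lambda\in(\Z/2\Z)^m$, let $h_\lambda(Z)$ be the sum of the $c(T)\ee(TZ/4)$ with $(T-\eta\lambda\,\tp\lambda)/4$ half-integral. By Lemma 1.2, the vector $(h_\lambda)$ transforms by the Weil representation of $(\Z/2\Z,\eta x^2/4)$. Therefore
\[
\mathcal J(Z,z)=\sum_{x\in(L^*)^m}h_{x\bmod L}(Z)\,\ee(Q[x]Z)\,e^{2\pi i(x,z)}
\]
is a Jacobi form for $Sp_m(\Z)$ of index $L$ and weight $k+\mathrm{rank}(L)/2$.

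The number $\mathrm{rank}(L)+m-1$ is divisible by $8$. Embed $L$ primitively in a sum $\Lambda$ of copies of $E_8$ of this rank, and complete a basis of $L$ to one of $\Lambda$ by vectors $y=(y_1,\dots,y_{m-1})$. Let $x'\in(L^*)^{m-1}$ be the projection of $y$, and put $S=4(Q[y]-Q[x'])>0$.

Let $Z'$ be the lower right block of $Z$ of size $m-1$, and let $z'$ consist of the last $m-1$ components of $z$. The coefficient of $\ee(Q[y]Z')e^{2\pi i(x',z')}$ in $\mathcal J$ is a Jacobi form of degree one and index $\Lambda$. Since $\Lambda$ is unimodular, it is the theta series of $\Lambda$ times a modular form for $SL_2(\Z)$ of weight $k-(m-1)/2=2$. So it is zero. Its constant coefficient is $c(0\perp S)=H_1(S)$.

However, $\det(S/2)=\det\Lambda/\det L=1/2$. Thus $2B_S$ is unimodular and $\chi_S=1$. All the $\cF^+_v(S,X)$ equal $1$, and $C(S)=\zeta(-1)$. So $H_1(S)\neq0$, which is a contradiction.
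\end{proof}

\section{The Corollary and the Converse}
Let $\varphi\in M_k^+(m)$. By \eqref{components} and Lemma 1.4,
\[
\varphi_0=\sum_{\chi\in\cX}x_\chi(\varphi)\,f_{\bar\chi}(\cdot,s_m)
\]
with complex numbers $x_\chi(\varphi)$ and the sections of Section 7. The map $\varphi\mapsto(x_\chi(\varphi))_\chi$ has kernel $M_k^{+,0}(m)$. Let $\mathcal C_m\subset\mathbb C^{\cX}$ be its image. We have $x_\chi(\Phi\varphi)=x_\chi(\varphi)$ for $m\geq2$, so $\mathcal C_m\subset\mathcal C_{m-1}$.

\begin{cor}
The forms listed in the corollary of the introduction map to a basis of $\mathcal C_m$. Hence they are a basis of a complement of $M_k^{+,0}(m)$ in $M_k^+(m)$.
\end{cor}
\begin{proof}
By Theorem 7.4 they lie in $M_k^+(m)$, and their images are linearly independent. We show that the images span. This is clear if $m\leq m_0$ or if $\cX$ is empty.

Let $m=2\kappa$. Then $\cM_m[\chi]=\cM_m[\bar\chi]$. A character $\chi'$ with the same parameters satisfies $\chi'(\pp)=\chi(\pp)^{\pm1}$ for almost all $\pp$. It equals $\chi$ or $\bar\chi$, because a group is not the union of two proper subgroups. So we may assume that $\varphi\in\cM_m[\chi]$, and then only $x_\chi$ and $x_{\bar\chi}$ can be nonzero. If $\chi^2\neq1$, we subtract a multiple of $E_m(\chi)$ to make $x_{\bar\chi}=0$, and Proposition 8.4(1) gives $x_\chi=0$. If $\chi^2=1$ and $\epsilon=-1$, Proposition 8.4(2) gives $x_\chi=0$.

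Let $m>2\kappa$. Then $x_\chi=0$ for $\chi\notin\cX_2$ by Proposition 8.3. If $\epsilon=-1$, then $\kappa\geq1$, and the inclusion $\mathcal C_m\subset\mathcal C_{2\kappa}$ shows that $x_\chi=0$ for $\chi\in\cX_2$ too.

The remaining range $m_0<m<2\kappa$ occurs only for $F=\Q$. There $\cX=\{1\}$ and $\eta=(-1)^\kappa$, and Proposition 8.5 settles the case $\epsilon=-1$.
\end{proof}

\begin{thm}
The conditions (a), (b) and (c) of the introduction are equivalent.
\end{thm}
\begin{proof}
Theorems 6.2 and 7.4 show that (c) implies (a). Since $H_\chi(0\perp T)=H_\chi(T)$, (a) implies (b).

Assume (b). Then $G_\chi^{(1)}$ is a modular form with constant coefficient $1$. This excludes the case $\kappa=0$, $\chi^2\neq1$, where $G^{(1)}_\chi=1$. By Proposition 8.5 it also excludes the case $F=\Q$, $\kappa=1$, $\nn=\oo$. In all other cases (c) holds in degree one, so Theorem 6.2 or 7.4 applies to $G_\chi^{(1)}$.

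If $\nn\neq\oo$, we get $G_\chi^{(1)}\in\cM_1[\chi]$, so its constant term is a nonzero element of $I(s_1,\bar\chi)$. Hence $h_{0,\chi}\neq0$, and (c) follows from Proposition 8.3.

If $\nn=\oo$, then $x_\chi(h)=1$ and all other coordinates of $h$ vanish. By Corollary 9.1, such a vector lies in $\mathcal C_m$ only if (c) holds.
\end{proof}

\section{Some Examples}
In this section $\eta=(-1)^\kappa$.

First let $m=1$ and $\nn=\oo$. For $\xi\in\cT_1$ with $\xi\succ0$, write $(\xi)=\mathfrak D\mathfrak F^2$, where $\mathfrak D$ is the discriminant of $F(\sqrt{\eta\xi})/F$. With $f=\mathrm{ord}_v\mathfrak F$, the known formula for binary Siegel series reads
\[
\cF_v^+(\xi,X)=\sum_{i=0}^f(q^3X^2)^i-\chi_\xi(\pp_v)\,qX\sum_{i=0}^{f-1}(q^3X^2)^i.
\]
So for $\kappa\geq1$ the $\xi$-th coefficient of $L(1-2\kappa,\chi^2)G_\chi^{(1)}$ is
\[
L(1-\kappa,\chi\chi_\xi)\sum_{\mathfrak{ab}|\mathfrak F}\mu_F(\mathfrak a)\,\chi\chi_\xi(\mathfrak a)\,\chi(\mathfrak b)^2\,N_{F/\Q}(\mathfrak a)^{\kappa-1}N_{F/\Q}(\mathfrak b)^{2\kappa-1},
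\]
where $\mu_F$ is the M\"obius function. This is the series $G_{\kappa+1/2}(z,\bar\chi)$, in the product form given in \cite[Theorem 9.1]{Su1}. (In the divisor sum given there, the twist in $\sigma$ is to be read on the complementary divisor.)

Next let $F=\Q$ and $\nn=\Z$. Cohen's series $\mathcal H_\kappa$ lifts to every degree if $\kappa\equiv0,3\pmod4$. Otherwise it lifts exactly up to degree $2\kappa-3$. For $\kappa=3$ we find $H_1(3)=L(-2,\chi_{-3})/\zeta(-5)=56$, where $\chi_{-3}$ is the Kronecker character. If $T$ has size $7$ and $2B_T$ is a Gram matrix of $E_8$, the coefficient of $G_1^{(7)}$ at $T$ is
\[
\frac{2^3}{\zeta(-5)\zeta(-3)\zeta(-1)}=2903040.
\]
As a check, these are the number of minimal vectors of $E_7^*$ and the order of its automorphism group.

For $F=\Q$, $\kappa=1$, $\nn=(2)$ and $\chi=1$, we obtain forms of weight $3/2$ and level $8$ in every degree. Here
\[
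H_1(3)=8,\quad H_1(4)=6,\quad H_1(7)=0,\quad H_1(8)=12,\quad H_1\begin{pmatrix}3&1\\1&3\end{pmatrix}=24.
\]
These agree with the representation numbers of the lattice $\{x\in\Z^3\mid x_1\equiv x_2\equiv x_3\bmod2\}$ with the form $\tp xx$.

Finally, $\epsilon=1$ for every real quadratic field. So the two series of weight $5/2$ over $\Q(\sqrt{10})$ computed in \cite[\S12]{Su1} lift to all degrees. The field $\Q(\sqrt{229})$ has class number $3$. For it, the codimension of $M_k^{+,0}(m)$ in $M_k^+(m)$ is $3$, $2$ or $1$ according as $m<2\kappa$, $m=2\kappa$ or $m>2\kappa$.

\end{document}
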